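\documentclass[a4paper,11pt]{article}

\usepackage[authoryear]{natbib}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amsthm,amssymb,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\NP}{\textup{NP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\lag}{\operatorname{lag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Freeze-Tag is Strongly \NP-hard in Every Normed Plane,\\ Even on Two Parallel Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Freeze-Tag Problem (FTP), one active robot must wake a swarm as quickly as possible, and every robot it wakes joins the effort.
Strong \NP-hardness in the plane was recently established for each fixed rational $L_p$ distance.
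We prove it for \emph{every} norm, by a single reduction that only evaluates the norm approximately.
The robots can be confined to two parallel lines, or placed in convex position, whereas one line is easy.
The same reduction excludes $2^{o(n)}$-time algorithms for $n$ robots under the Exponential Time Hypothesis, matching the known $2^{O(n)}$ upper bound.
Hardness also holds with integer coordinates of magnitude $O(n^2)$ for every norm, and $O(n)$ for $L_1$ and $L_\infty$.
For efficiently evaluable norms, this rules out approximation schemes with running time $2^{o(1/\sqrt{\varepsilon})}n^{O(1)}$ under the same hypothesis; for $L_1$ and $L_\infty$, it rules out $2^{o(1/\varepsilon)}n^{O(1)}$.
\end{abstract}

\section{Introduction}

The Freeze-Tag Problem (FTP) was proposed by Arkin, Bender, Fekete, Mitchell, and Skutella as a model for starting up a swarm of robots~\citep{Arkin06}.
One robot is active and the others are frozen.
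An active robot wakes a frozen one by traveling to it, and the task is to finish all activations as soon as possible.
Equivalently, one seeks a binary spanning tree of minimum weighted depth, which makes FTP a basic question about broadcasting with bounded fan-out.

The problem is \NP-hard on weighted stars, but it has an approximation scheme under $L_p$ distances in fixed dimension~\citep{Arkin06}.
In the plane, that scheme takes time $O(n\log n)+2^{O(\varepsilon^{-2}\log(1/\varepsilon))}$.
For arbitrary distances, \citet{Return26} compute the optimum with $O(3^nn^2)$ operations.
They also show that a variant in which the robots must return has no $2^{o(n)}$-time algorithm in general metric spaces, assuming the Exponential Time Hypothesis (ETH).
General normed planes were considered by \citet{Bonichon24}, who bound the worst-case makespan in the unit disk of a norm.

Geometric hardness has been obtained one family of distances at a time.
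\citet{Arkin06} conjectured it for the Euclidean and Manhattan planes.
\citet{Abel17} proved the Euclidean case.
In three dimensions, \citet{Demaine17} treated $L_p$ for $p>1$, and \citet{Pedrosa23} treated $L_1$.

The closest work to ours is that of \citet{Pedrosa25}, who completed the conjecture.
They prove strong \NP-hardness in the plane for every fixed rational $p\ge1$ and for $p=\infty$, and note that their argument covers effectively specified real $p$.
Starting from Numerical 3-Dimensional Matching with target $q$, they obtain coordinates $O(n^2q)$ for $L_1$.
For $1<p<\infty$, their bound is $O(n^r(nq)^{r^2})$ with $r=\lceil p/(p-1)\rceil+1$.
As they observe, this reduction is not polynomial when $p$ belongs to the input.
Table~\ref{tab:summary} compares their result with ours.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
 & \citet{Pedrosa25} & This paper\\
\midrule
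Distances & each fixed $L_p$ & every norm, uniformly\\
Restricted positions & -- & two parallel lines, or convex position\\
Coordinates & degree depends on $p$ & $O(n^2)$\\
Coordinates, $L_1$ and $L_\infty$ & $O(n^2q)$ & $O(n)$\\
Exact time excluded by ETH & -- & $2^{o(n)}$ (tight)\\
Scheme time excluded by ETH & -- & $2^{o(1/\sqrt\varepsilon)}$; $2^{o(1/\varepsilon)}$ for $L_1$, $L_\infty$\\
\bottomrule
\end{tabular}
\caption{Strong hardness results for planar FTP. Polynomial factors in running times are omitted.}
\label{tab:summary}
\end{table}

\paragraph{Our contribution}

We show that FTP is strongly \NP-hard in every normed plane, and hence in every normed space of finite dimension at least two.
No smoothness or strict convexity is assumed.
The reduction is uniform in the norm, so it also applies when $p$ is part of the input.
It is a many-one reduction if the norm can be evaluated efficiently, and a Turing reduction otherwise; this distinction is unavoidable unless $\mathrm P=\NP$.
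The result is sharp in two further respects.
Two lines suffice for hardness while one does not, and ETH excludes time $2^{o(n)}$ while $2^{O(n)}$ operations suffice.
We also reduce the coordinates to quadratic size for every norm, and to linear size for $L_1$ and $L_\infty$, which gives lower bounds for approximation schemes.

Our main reduction turns FTP into the problem of covering collinear points by intervals of prescribed lengths.
Hardness for problems of this kind is familiar from graph burning~\citep{Bessy17} and interval tiling~\citep{Jiang21}.
We need a version of linear size, whose paired items resemble the actual and dummy elements in the 4-Partition reduction of \citet{GJ79}.
From \citet{Pedrosa25} we take the backbone that releases robots at prescribed times, the use of nearly additive long distances, and, in Section~\ref{sec:l1}, terminals that force a route by being reachable only at the deadline.

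\section{Preliminaries}

An instance consists of $n$ robots at points of a normed plane, possibly with repetitions.
One of them is the \emph{source} $O$.
A \emph{wake-up tree} is a spanning tree rooted at $O$ in which the root has at most one child and all other vertices have at most two.
The \emph{activation time} $t(v)$ is the length of the tree path from $O$ to $v$.
The \emph{makespan} is the largest activation time, and $\OPT$ is the least makespan of a wake-up tree.
The decision problem has integer coordinates and an integer deadline $L$, and asks whether $\OPT\le L$.

If all robots are collinear, then $\OPT=\min_x(\|x-O\|+\max_y\|y-x\|)$, where $x$ and $y$ range over the frozen robots.
Indeed, the expression is a lower bound when $x$ is the child of the source, and it is attained by sweeping from $x$ in both directions.

We write $|v|$ for the maximum norm of $v$, and $e_1,e_2$ for the standard basis.
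Every norm on $\R^2$ has an integer $\kappa\ge2$ such that
\begin{equation}\label{eq:kappa}
|v|/\kappa\le\|v\|\le\kappa|v|\qquad\text{for all }v.
\end{equation}
An \emph{evaluation query} gives an integer vector $v$ and a positive integer $Q$, both in unary, and receives a rational within $1/Q$ of $\|v\|$.
The norm is \emph{effective} if such queries can be answered in polynomial time.
The $L_p$ norms satisfy~\eqref{eq:kappa} with $\kappa=2$, and their queries take polynomial time even if $p\in\mathbb Q\cup\{\infty\}$ is given as input.

By the sparsification lemma~\citep{IPZ01}, ETH implies that 3SAT with $N$ clauses cannot be decided in time $2^{o(N)}$.
We use ETH only in this form.

\section{Arbitrary planar norms}\label{sec:norms}

An instance with deadline $L$ \emph{represents} a formula if $\OPT\le L$ when the formula is satisfiable, and $\OPT\ge L+1$ when it is not.

\begin{theorem}\label{thm:main}
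There is an algorithm that, given a 3SAT formula with $N$ clauses, an integer $\kappa$, and evaluation queries to a norm satisfying~\eqref{eq:kappa}, runs in time $(\kappa N)^{O(1)}$ and outputs an FTP instance representing the formula.
The instance has $\Theta(N)$ robots, and its coordinates and deadline are integers of magnitude $(\kappa N)^{O(1)}$.
Any one of the following may be required in addition:
\begin{enumerate}[label=(\alph*),nosep]
\item the robots occupy distinct points on two parallel lines;
\item the robots occupy distinct points in strictly convex position;
\item the coordinates and the deadline have magnitude $\kappa^{O(1)}N^2$.
\end{enumerate}
All implied constants are independent of the norm.
\end{theorem}

\begin{corollary}\label{cor:main}
Fix any norm on $\R^2$.
\begin{enumerate}[label=(\roman*),nosep]
\item FTP is strongly \NP-hard under Turing reductions, and under many-one reductions if the norm is effective.
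\item Under ETH, FTP cannot be decided in time $2^{o(n)}$ times a polynomial in the unary input length.
\item If the norm is effective, then under ETH there is no $(1+\varepsilon)$-approximation scheme with running time $2^{o(1/\sqrt\varepsilon)}$ times a polynomial in the input length.
\end{enumerate}
Statements (i) and (ii) hold even on two parallel lines, and even in convex position.
\end{corollary}

The corollary extends to higher dimensions by restricting the norm to a coordinate plane.

\subsection{Source problem: 3SAT with three occurrences}\label{sec:sat}

Take a formula with $N\ge1$ clauses, each with exactly three literals, repetitions allowed.
Following \citet{Tovey84}, replace the $r$ occurrences of each variable by fresh variables $z_1,\dots,z_r$, and add the clauses $\neg z_i\vee z_{i+1}$, with indices modulo $r$.
This preserves satisfiability.
The new formula has
\[
\nu=3N\text{ variables}\qquad\text{and}\qquad\mu=4N\text{ clauses},
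\]
and each clause has two or three distinct literals.
After negating some variables, every variable occurs twice positively and once negatively.
We work with this formula from now on, and label its literal occurrences $1,\dots,3\nu$.

\subsection{Covering rows by intervals}

Set $H=24N$ and $h=H/4$.

\subsubsection{Items and rows}

An \emph{item} has a label $\ell\in\{0,\dots,3\nu\}$ and is either \emph{light}, with length $8H+2\ell$, or \emph{heavy}, with length $9H+2\ell$.
Since $2\ell<H$, the length lies in $[8H,10H)$ and determines both the label and the type.
Create one light and one heavy item for each label $\ell\ge1$.
With label $0$, create $2\nu$ heavy items and $2\nu-\mu=2N$ light items.
Sort the $m=26N$ lengths as $w_1\ge\dots\ge w_m$.
Then $w_{m-1}=w_m=8H$.
The \emph{radius} of item $i$ is the integer
\[
s_i=w_i/2-h.
\]

There is one \emph{row} for each variable and each clause, so $7N$ rows in total.
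A row has $r$ slots, with labels $\ell_1,\dots,\ell_r$, and a \emph{demand} $b$.
\begin{itemize}[nosep]
\item A variable row has demand $2$ and four slots, labeled in order by the two positive occurrences, the negative occurrence, and $0$.
\item The row of a clause with $b$ literals has demand $b$ and $2b-1$ slots, labeled by its $b$ occurrences followed by $b-1$ zeros.
\end{itemize}
For every label, there are as many slots as items.
The demands sum to $5\nu$, the number of heavy items.

Within a row, put
\[
c(j,t)=(8j+t)H+2(\ell_1+\dots+\ell_j).
\]
The \emph{cuts} of the row are $c(0,0)$, $c(r,b)$, and all $c(j,t)$ with $0<j<r$ and $0\le t\le b$, except that $c(2,1)$ is omitted in variable rows.
We call $j$ the \emph{level} of the cut.
Row $k$ has length $W_k=c(r,b)\le50H$, and the two counts above give
\begin{equation}\label{eq:balance}
\sum_kW_k=\sum_iw_i.
\end{equation}

Distinct cuts of the same level are between $H$ and $3H$ apart.
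A cut of level $j'>j$ exceeds a cut of level $j$ by at least $(8(j'-j)-3)H$.
Consequently, an interval between two cuts has length in $[8H,10H)$ exactly when it has the form
\[
[c(j-1,t),c(j,t')]\qquad\text{with }t'-t\in\{0,1\}.
\]
Call such an interval a \emph{tile} for slot $j$.
Its length is that of an item with label $\ell_j$, light if $t'=t$ and heavy otherwise.
Every cut in a tile is within $3H$ of one of its ends.
So the midpoint of a tile, which is an integer, is at distance at least $H$ from all cuts.

We now define a set $X_k$ of integers for each row $k$.
For consecutive cuts $c<c'$, include $c'-h$ and those of $c+h,c+2h,\dots$ that do not exceed $c'-h$.
Include also the midpoint of every tile.
A row has at most $18$ cuts and $40$ tiles, and $W_k\le200h$, so $X_k$ has at most $300$ elements.
Its extreme elements are $h$ and $W_k-h$.
Consecutive elements are at most $h$ apart, except for the pairs $c-h,c+h$ around interior cuts $c$.
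Let $X$ be the disjoint union of the sets $X_k$.

\subsubsection{Correctness of the covering}

\begin{lemma}\label{lem:cover}
Consider partitions of $X$ into possibly empty sets $G_1,\dots,G_m$, each contained in one row.
\begin{enumerate}[label=(\roman*),nosep]
\item If the formula is satisfiable, there is a partition in which each $G_i$ contains a point, its \emph{center}, within $s_i$ of all points of $G_i$.
\item If there is a partition in which each nonempty $G_i$ has diameter at most $2s_i$, the formula is satisfiable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix a satisfying assignment.
In a variable row, declare the last two slots heavy if the variable is true, and the first two otherwise.
In a clause row, declare heavy the slots of the true literals, together with enough zero slots to meet the demand.
This is possible because at least one literal is true.
All remaining slots are light.

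Each positive label now has one slot of each type, and there are $5\nu$ heavy slots in total.
Hence slots and items can be matched by label and type.
In every row, let $t_j$ count the heavy slots among the first $j$.
The numbers $c(j,t_j)$ are cuts, and they divide the row into tiles with the lengths of the matched items.
Let $G_i$ consist of the points in the tile of item $i$.
It contains the midpoint of the tile and stays at distance at least $h$ from both ends, as required.

(ii) For each nonempty $G_i$, let $I_i=[\min G_i-h,\max G_i+h]$.
This interval has length at most $w_i$.
The intervals belonging to row $k$ lie in $[0,W_k]$, and they cover it because consecutive points of $X_k$ are at most $2h$ apart.
By~\eqref{eq:balance}, every $G_i$ is nonempty, every $I_i$ has length exactly $w_i$, and intervals of the same row have disjoint interiors.

Let $c$ be a common endpoint of two such intervals.
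A point of the row at distance less than $h$ from $c$ would put $c$ in the interior of its own interval.
No such point exists, so $c$ is a cut.
Thus each $I_i$ is a tile, and each slot receives one item with its label.
Moreover, each row receives exactly as many heavy items as its demand.

Since $c(2,1)$ is missing from a variable row, its heavy items occupy either the last two slots or the first two.
Set the variable to true in the former case and to false in the latter.
An occurrence is then true exactly when its variable row uses the light item, that is, when its clause row uses the heavy one.
A clause row has $b$ heavy items and only $b-1$ zero slots, so the clause has a true literal.
\end{proof}

\subsection{Wake-up trees and the backbone}

Put $S=5H$ and $a_i=S-s_i$, so that
\[
0<a_1\le\dots\le a_{m-1}=a_m<S.
\]
A \emph{layout} consists of a vector $d$, a point $E_k$ and a vector $d_k$ for each row, and numbers $T,\delta>0$.
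Write $\lambda=\|d\|$ and $\lambda_k=\|d_k\|$.
The layout defines the following instance with $\Theta(N)$ robots.
The \emph{backbone} consists of the source at the origin and robots $A_i=a_id$ for $1\le i<m$.
Row $k$ consists of robots at $E_k+xd_k$ for $x\in X_k$.

The layout is \emph{valid} if, for every row $k$ and every robot $P$ in it,
\begin{enumerate}[label=(V\arabic*),nosep]
\item $\lambda_k\ge10\delta$;
\item $a\lambda+\|P-ad\|$ is within $\delta$ of $T-\lambda_k(S-a)$ for all $0\le a\le S$;
\item every robot outside row $k$ is at distance at least $2\lambda_kS$ from $P$.
\end{enumerate}
Condition (V2) says that a robot leaving $A_i$ on time may land anywhere in any row, and then has time to travel about $s_i$ units of that row before time $T$.

\begin{lemma}\label{lem:layout}
In a valid layout, $\OPT\le T+\delta$ if the formula is satisfiable, and $\OPT>T+3\delta$ otherwise.
\end{lemma}

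\begin{proof}
Suppose the formula is satisfiable, and take the partition of Lemma~\ref{lem:cover}(i).
Use the path $O,A_1,\dots,A_{m-1}$.
Join each $A_i$ to the center of $G_i$, and join $A_{m-1}$ also to the center of $G_m$.
From each center, sweep its set in both directions.
If $G_i$ lies in row $k$, its center is activated by time $T-\lambda_ks_i+\delta$, and the sweeps take at most $\lambda_ks_i$.

Conversely, take a tree of makespan at most $T+3\delta$.
By (V2) with $a=0$, no robot of row $k$ is activated before $T-\lambda_kS-\delta$.
By (V3) and (V1), an edge leaving that row would end no earlier than
\begin{equation}\label{eq:leave}
T+\lambda_kS-\delta>T+4\delta.
\end{equation}
Hence no edge leaves a row.
The backbone therefore induces a subtree, and the rest of the tree consists of subtrees that each lie in one row and hang from a \emph{crossing edge}, an edge from the backbone to a row.

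For a backbone vertex $v$, let $\hat a(v)$ be the largest $a$ such that a robot at $ad$ lies on the path from $O$ to $v$.
List the values of $\hat a$ at the tails of the crossing edges as $\hat a_1\le\dots\le\hat a_{m'}$.
We claim that
\begin{equation}\label{eq:dominate}
m'\le m\qquad\text{and}\qquad\hat a_i\ge a_i\quad(1\le i\le m').
\end{equation}
A subtree consisting of the root and $j$ other vertices has at most $(1+2j)-j=j+1$ outgoing edges.
Applied to the whole backbone, this gives $m'\le m$.
Next, the backbone vertices with $\hat a(v)<a_i$ form a subtree with the root and at most $i-1$ other vertices.
It misses $A_{m-1}$, so one of its outgoing edges stays in the backbone.
At most $i-1$ crossing edges leave it, which proves~\eqref{eq:dominate}.

Let the $i$th crossing edge end at a robot $P$ of row $k$, and let $G_i\subseteq X_k$ correspond to the subtree rooted at $P$.
The triangle inequality, (V2), and~\eqref{eq:dominate} give
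\[
t(P)\ge\hat a_i\lambda+\|P-\hat a_id\|\ge T-\lambda_ks_i-\delta.
\]
Every descendant of $P$ is thus within $\lambda_ks_i+4\delta\le\lambda_k(s_i+2/5)$ of $P$.
The diameter of $G_i$ is an integer not exceeding $2s_i+4/5$, so it is at most $2s_i$.
Lemma~\ref{lem:cover}(ii), with $G_i=\emptyset$ for $i>m'$, shows that the formula is satisfiable.
\end{proof}

\subsection{Approximate additivity in every norm}

We obtain (V2) by placing the rows in directions where the norm is almost linear.
Averaging shows that there are many such directions.

Let $M$ be a positive integer and $u_j=(2\kappa^2M,j)$.
For $1\le j\le M$, define
\[
\Delta_j=\|u_{j+1}\|-2\|u_j\|+\|u_{j-1}\|,
\]
and let $g_j$ be the linear functional with
\[
g_j(u_j)=\|u_j\|,\qquad g_j(e_2)=\tfrac12\bigl(\|u_{j+1}\|-\|u_{j-1}\|\bigr).
\]
Call $j$ \emph{flat} if $\Delta_j\le5\kappa/M$.

\begin{lemma}\label{lem:flat}
At least $M/2$ flat indices can be found in time $(\kappa M)^{O(1)}$.
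Every flat index $j$ satisfies $|g_j(e_2)|\le\kappa$ and $1/(2\kappa)\le g_j(e_1)\le2\kappa$.
Furthermore, if $R>0$, $|v|\le R$, and $D\ge3R$, then
\begin{equation}\label{eq:flat}
\bigl|\,\|Du_j+v\|-\|Du_j\|-g_j(v)\,\bigr|\le5\kappa R/M.
\end{equation}
\end{lemma}

\begin{proof}
The $\Delta_j$ are nonnegative by convexity, and their sum telescopes to at most $2\|e_2\|\le2\kappa$.
So at least $M/2$ of them are at most $4\kappa/M$.
Estimate each $\Delta_j$ within $\kappa/(2M)$, and keep the indices whose estimate is at most $9\kappa/(2M)$.

The triangle inequality gives $|g_j(e_2)|\le\kappa$.
The bounds on $g_j(e_1)$ follow from
\[
g_j(e_1)=\frac{\|u_j\|-jg_j(e_2)}{2\kappa^2M}\qquad\text{and}\qquad2\kappa M\le\|u_j\|\le2\kappa^3M.
\]

Write $v=\alpha u_j+\beta e_2$.
Then $|\alpha|\le R$ and $|\beta|\le2R\le D+\alpha$, so $\theta=\beta/(D+\alpha)$ lies in $[-1,1]$.
For $\theta\ne0$, convexity places the quotient $(\|u_j+\theta e_2\|-\|u_j\|)/\theta$ between $\|u_j\|-\|u_{j-1}\|$ and $\|u_{j+1}\|-\|u_j\|$.
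Therefore $\|u_j+\theta e_2\|$ is within $|\theta|\Delta_j/2$ of $\|u_j\|+\theta g_j(e_2)$, also when $\theta=0$.
Multiplying by $D+\alpha$ bounds the left side of~\eqref{eq:flat} by $|\beta|\Delta_j/2\le R\Delta_j$.
\end{proof}

Each real number used below comes from a constant number of norm evaluations and arithmetic operations.
All values and all reciprocals of divisors have magnitude $(\kappa N)^{O(1)}$.
Thus evaluation queries of polynomial size suffice to find an integer within $1$ of any of them, which is all the constructions require.

\subsection{Construction on two parallel lines}

\subsubsection{Scales and locations}

Set
\[
W=700HN,\qquad M=170\kappa^4W,\qquad R=3\kappa^2MW.
\]
Choose a flat index $j$, and write $u=u_j$ and $g=g_j$.
Take an integer $z$ within $1$ of $-Mg(e_2)/g(e_1)$, and let $d=(z,M)$.
Lemma~\ref{lem:flat} gives
\[
|g(d)|\le2\kappa,\qquad M\le|d|\le3\kappa^2M,\qquad\lambda=\|d\|\ge M/\kappa.
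\]
In particular, $|g(d)|<\|d\|$, so $d$ is not parallel to $u$.
Put $E=3Ru$ and define
\[
E_k=E+100H(k-1)d,\qquad d_k=d,\qquad T=\|E\|+\lambda S,\qquad\delta=\lambda/10.
\]
All robots are at integer points of the lines $\R d$ and $E+\R d$.

Condition (V1) is immediate.
For (V2), we have $P-ad=E+yd$ with $|y|\le W$, and hence $|yd|\le R$.
By~\eqref{eq:flat},
\[
\bigl|\,\|P-ad\|-\|E\|\,\bigr|\le2\kappa W+15\kappa^3W\le17\kappa^3W=\frac{M}{10\kappa}\le\delta.
\]
This is (V2), because $a\lambda+\|E\|=T-\lambda(S-a)$.
For (V3), different rows are at least $50H\lambda=10\lambda S$ apart.
The distance from a row to the backbone is at least $\|E\|-\delta$, and $\|E\|\ge6\kappa MR\ge6M\lambda W$.
So the layout is valid.

Let $L$ be an integer within $1$ of $T+2\delta$.
Since $\delta\ge17$, Lemma~\ref{lem:layout} shows that the instance represents the formula.

\subsubsection{Distinct locations and convex position}

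Moving every robot by at most $\eta$ changes $\OPT$ by at most $2n\eta$.
Suppose an instance with deadline $L$ represents the formula.
Scale it by an even integer $\Lambda\ge4n\eta+2$, and then move each robot by at most $\eta$.
The result, with deadline $\Lambda L+\Lambda/2$, again represents the formula.
We use this operation twice, and all numbers remain polynomial.

First, scale and move each $A_i$ by $id$, with $\eta=n\lambda$.
The backbone robots become distinct and stay on their line.
This proves Theorem~\ref{thm:main}(a).

The robots are now at points $yd$ and $E'+yd$, where $E'$ is a positive integer multiple of $E$, and the integers $y$ lie in a polynomial range $[0,Y]$.
Take $\eta=Y^2\|E'\|$, choose $\Lambda>2Y^2$ as above, and replace these points by
\[
y^2E'+\Lambda yd\qquad\text{and}\qquad(\Lambda-y^2)E'+\Lambda yd,
\]
respectively.
The new points are distinct and lie on the boundary of the strictly convex region
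$\{\xi E'+\Lambda yd: y^2\le\xi\le\Lambda-y^2\}$.
This proves Theorem~\ref{thm:main}(b).

\subsection{Construction with quadratic coordinates}

To shrink the instance, we give each row its own flat direction.
The norm then has to be almost linear only over distances $O(H)$.
The delay caused by traveling along the backbone now depends on the row, and we compensate by choosing the unit $\lambda_k$ accordingly.

\subsubsection{Scales and locations}

Set
\[
\delta=1200\kappa,\quad\Lambda=10\kappa\delta,\quad M=8000\kappa^4H,\quad R=160\kappa^2\Lambda H,\quad T=13\kappa^3MR,
\]
and let $d=-\Lambda e_1$.
Since $M/2\ge7N$, we can choose distinct flat indices $j_k$ for the rows.
Let $d_k$ be the positive multiple of $(-g_{j_k}(e_2)/g_{j_k}(e_1),1)$ with norm
\[
\lambda_k=\lambda+\Lambda g_{j_k}(e_1)\in[\Lambda/\kappa,\,3\kappa\Lambda].
\]
Then $g_{j_k}(d_k)=0$, and (V1) holds.
Put
\[
E_k=D_ku_{j_k},\qquad D_k=\frac{T-\lambda_kS}{\|u_{j_k}\|}.
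\]
As $\lambda_kS\le R$ and $\|u_{j_k}\|\le2\kappa^3M$, we have $D_k\ge6R$.

For (V2), write $P-ad=E_k+v$ with $v=xd_k+a\Lambda e_1$.
Here $|v|\le150\kappa^2\Lambda H+5\Lambda H\le R$, and $5\kappa R/M=\delta$.
By~\eqref{eq:flat}, the quantity $a\lambda+\|P-ad\|$ is within $\delta$ of
\[
a\lambda+(T-\lambda_kS)+a\Lambda g_{j_k}(e_1)=T-\lambda_k(S-a).
\]

For (V3), consider the functional $\psi(v)=v_2-j_kv_1/(2\kappa^2M)$.
It satisfies $|\psi(v)|\le2|v|$, vanishes at $E_k$, and has $|\psi(E_l)|=D_l|j_l-j_k|\ge6R$ for $l\ne k$.
Hence $|E_k-E_l|\ge3R$, and clearly $|E_k|\ge3R$.
In the maximum norm, each row is within $R$ of its point $E_l$, and the backbone is within $R$ of the origin.
So the distances in (V3) are at least $R/\kappa\ge2\lambda_kS$, and the layout is valid.

\subsubsection{Rounding and correctness}

The backbone already has integer coordinates.
Move each row robot to an integer point, changing each coordinate by at most $1$, and set $L=T+2\delta$.

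In a tree where no edge leaves a row, each root path contains at most $300$ row robots.
Rounding therefore changes its makespan by at most $600\kappa=\delta/2$.
For a satisfiable formula, the tree built in Lemma~\ref{lem:layout} is of this kind, so $\OPT\le L$.

Conversely, suppose the rounded instance has a tree of makespan at most $T+5\delta/2$.
Rounding lowers the bound in~\eqref{eq:leave} by at most $3\kappa<\delta$, so no edge of this tree leaves a row.
Its makespan before rounding is then at most $T+3\delta$, and the formula is satisfiable.
Thus the rounded instance represents the formula.
Its numbers are $O(\kappa T)=O(\kappa^{12}N^2)$.
This proves (c) and completes the proof of Theorem~\ref{thm:main}.

\subsection{Complexity consequences}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For an effective norm, (i) and (ii) follow directly from Theorem~\ref{thm:main}(a) or (b), since $n=\Theta(N)$.
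For an arbitrary norm, any decision procedure for FTP answers the evaluation queries itself.
The instance with the source at the origin and one frozen robot at $Qv$ has optimum $Q\|v\|$.
Trying the deadlines $0,\dots,\kappa Q|v|$ determines $\|v\|$ within $1/Q$.
For $v\ne0$, these two-robot instances belong to both restricted classes, and an algorithm as in (ii) solves them in polynomial time.

For (iii), run the scheme on the instance of Theorem~\ref{thm:main}(c) with $\varepsilon=1/(3L)=\Theta(N^{-2})$.
The returned tree has makespan at most $L+1/3$ if the formula is satisfiable, and at least $L+1$ otherwise.
Evaluating its makespan within $1/4$ decides the formula in time $2^{o(N)}$.
\end{proof}

\begin{remark}
Many-one hardness cannot hold for every norm unless $\mathrm P=\NP$.
Suppose the same reduction were correct for the norms $c\|\cdot\|_1$ and $c'\|\cdot\|_1$, where $c<c'$.
Its outputs would have $L_1$ optimum at most $L/c'$ on yes-instances and greater than $L/c$ on no-instances.
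The approximation scheme of \citet{Arkin06} separates these cases in polynomial time.
So if $\mathrm P\ne\NP$, each of the countably many reductions serves at most one real $c$.
\end{remark}

\section{Planar \texorpdfstring{$L_1$ and $L_\infty$}{L1 and L-infinity} distances}\label{sec:l1}

Under $L_1$, a sideways deviation from an axis-parallel route has the same cost however long the route is.
This lets us pack routes at constant spacing.

\begin{theorem}\label{thm:l1}
Under $L_1$, and also under $L_\infty$, a 3SAT formula with $N$ clauses can be transformed in polynomial time into an instance that represents it, with $42N+2$ robots at distinct integer points and with coordinates and deadline of magnitude $O(N)$.
\end{theorem}

As in \citet{Pedrosa25}, the isometry $(x,y)\mapsto(x+y,x-y)$ transfers the result from $L_1$ to $L_\infty$.
We therefore use $L_1$ distances throughout this section.

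\subsection{Exact construction}

Start from the formula of Section~\ref{sec:sat}, and set
\[
Y=20(\nu+1),\qquad y_i=Y-20i,\qquad L=2Y+16\mu+20.
\]
Place the source at the origin and a robot at $Z=(-L,0)$.
For each variable $i$, create eight robots:
\begin{gather*}
A_i=(-10i,0),\qquad P_i=(-10i,y_i),\qquad U_i=(-10i,L-10i),\\
F_i^\pm=(0,y_i\pm1),\qquad Q_i^0=(L-Y-4,y_i),\qquad Q_i^\pm=(L-Y-6,y_i\pm4).
\end{gather*}
The horizontal lines at heights $y_i+4$ and $y_i-4$ are the \emph{lanes} of the positive and negative literals of variable $i$.
Whenever the literal with lane height $y$ occurs in clause $j$, create a \emph{$B$-robot} at
\[
\bigl((Y-y)/2+2j,\;y\bigr).
\]
Its first coordinate is positive and less than $L-Y-12$.
Two $B$-robots on one lane are at least $2$ apart.

Finally, let clause $j$ have $b_j$ literals.
For $1\le r\le b_j$, create a robot $C_{j,r}=(-p_{j,r},-q_{j,r})$, where
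\[
p_{j,r}=4(3j+r),\qquad p_{j,r}+q_{j,r}=L-2Y-4-4j-\chi_r,
\]
with $\chi_1=0$ and $\chi_2=\chi_3=2$.
Here $q_{j,r}\ge2$, so these robots lie strictly below the horizontal axis.
There are $14\nu+2$ robots in total, at distinct points with coordinates of magnitude at most $L$.

\subsection{Exact route lengths}

The \emph{lag} of a robot $v=(x,y)$ is $\lag(v)=t(v)-x-Y$.
Along an edge, the lag increases by the vertical distance plus twice the leftward distance.
The deadline requires
\begin{equation}\label{eq:Q}
\lag(Q_i^0)\le4,\qquad\lag(Q_i^\pm)\le6.
\end{equation}
A robot $B=(x,y)$ created for clause $j'$ has $2x+y=Y+4j'$.
A direct edge from it reaches $C_{j,r}$ at time
\begin{equation}\label{eq:BC}
L+4(j'-j)+(\lag(B)-4)-\chi_r.
\end{equation}

Suppose the formula is satisfiable.
Use the path $O,A_1,\dots,A_\nu,Z$ and the paths $A_i,P_i,U_i$.
They end at time $L$, and $\lag(P_i)=0$.
Let $\sigma$ be the sign of the true literal of variable $i$, and add the path $P_i,F_i^\sigma,F_i^{-\sigma},Q_i^0$.
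Its lags are $0,1,3,4$.
From each $F_i^\pm$, visit the $B$-robots of the corresponding lane from left to right, ending at $Q_i^\pm$.
The lag is $4$ on the true lane and $6$ on the false lane, so~\eqref{eq:Q} holds.
Match the $B$-robots of clause $j$ to the robots $C_{j,r}$, assigning a true literal to $C_{j,1}$.
By~\eqref{eq:BC}, the makespan is $L$.

\subsection{Forced normal form}

For the converse, we remove forced parts of the tree one at a time.
A \emph{state} consists of frozen robots and active robots with release times, all at distinct points.
A \emph{feasible forest} is a spanning forest rooted at the active robots, with at most one child per root and two per frozen robot, in which all activation times are at most $L$.
Activation times now include the release time of the root.

\begin{lemma}\label{lem:insert}
Let $uv$ be an edge of a feasible forest, and let $w\ne u,v$ be a frozen robot with
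\[
\|u-w\|+\|w-v\|=\|u-v\|\qquad\text{and}\qquad t(w)\ge t(u)+\|u-w\|.
\]
Then there is a feasible forest containing $uw$, $wv$, and every old edge other than $uv$ that is not incident with $w$.
\end{lemma}

\begin{proof}
Detach $w$ from its parent.
If $w$ has children, transfer one of them to that parent.
Then replace $uv$ by $uw$ and $wv$.
The degree bounds still hold.
Assign to $w$ the time $t(u)+\|u-w\|$, and to every other robot its old time.
Along each edge of the new graph, the assigned time increases by at least the length of the edge, which is positive.
So the graph is a forest, and its activation times are at most the assigned ones.
\end{proof}

For $1\le i\le\nu+1$, a state is in \emph{stage $i$} if it has the following form.
The active robots are the $A_k$ with $k\ge i$, released at time $10k$, and the $B$-robots of the variables $k<i$.
For each $k<i$, these are released with lag $4$ on one lane and lag $6$ on the other.
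The frozen robots are the $C_{j,r}$ and all remaining robots of the variables $k\ge i$.

\begin{lemma}\label{lem:normal}
If $\OPT\le L$, then some state in stage $\nu+1$ has a feasible forest.
\end{lemma}

\begin{proof}
Take a tree of makespan at most $L$.
Its path from $O$ to $Z$ has length exactly $L$.
So $Z$ is a leaf, and the path runs monotonically along the horizontal axis.
Since $t(A_i)\ge10i$, Lemma~\ref{lem:insert} inserts any missing $A_i$ into it.
Deleting the edges of the path, together with $O$ and $Z$, leaves a feasible forest in stage $1$.

We now pass from stage $i\le\nu$ to stage $i+1$.

\emph{The vertical route.}
From $A_k$ with $k>i$, the robot $U_i$ cannot be reached before $L+20(k-i)$.
From an active $B=(x,y)$, it cannot be reached before $L+2x+(Y-y)+4>L$.
Hence $U_i$ descends from $A_i$, along a vertical path that ends exactly at time $L$.
The only possible inner vertex of this path is $P_i$.
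No active robot is released before its distance from the origin, so $t(P_i)\ge10i+y_i$.
By Lemma~\ref{lem:insert}, we may assume that the path is $A_i,P_i,U_i$.
Delete $A_i$ and the leaf $U_i$, and make $P_i$ active with lag $0$.

\emph{The fork.}
The frozen robots with $|y-y_i|\le5$ are $F_i^\pm$, $Q_i^0$, $Q_i^\pm$, and the $B$-robots of variable $i$.
All of them have $|y-y_i|\le4$.
If one of them descends from a root other than $P_i$, its lag is at least $16$.
Indeed, $A_k$ with $k>i$ has height $0$ and lag $-y_k\ge20-y_i$, while an active $B$-robot has height at least $y_i+16$ and lag at least $4$.

By~\eqref{eq:Q}, the three robots $Q_i^0,Q_i^+,Q_i^-$ therefore descend from $P_i$.
Each is activated no earlier than $L-4$ and is at distance at least $6$ from all other robots, so each is a leaf.
Again by~\eqref{eq:Q}, along their paths from $P_i$ the value $y-y_i$ stays in $[-2,2]$, $[-1,5]$, and $[-5,1]$, respectively.
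A frozen robot lying on two of these paths must thus be $F_i^+$ or $F_i^-$.
The union of the paths has three leaves, and hence two branching vertices.
It follows that it begins with $P_i,F_i^\sigma,F_i^{-\sigma}$ for some sign $\sigma$, and branches at both $F$-robots.
We treat $\sigma=+$; the other case is the same with the lanes exchanged.

\emph{The lanes.}
We have $\lag(F_i^+)=1$ and $\lag(F_i^-)=3$.
Since $F_i^+$ is the only child of $P_i$, every robot on the upper lane has lag at least $4$, and every robot on the lower lane has lag at least $6$, whichever root it descends from.
The robot $Q_i^+$ cannot descend from $F_i^-$, as its lag would be at least $8$.
So the union consists of the path $P_i,F_i^+,F_i^-,Q_i^0$ and of one path from each $F_i^\pm$ to $Q_i^\pm$.

The inner vertices of the last two paths are $B$-robots of the respective lanes.
A leftward step would raise the lag to at least $8$.
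Both paths therefore move to the right, with lag exactly $4$ on the upper lane and $6$ on the lower lane.
These are the minimum lags established above, so Lemma~\ref{lem:insert} inserts every missing $B$-robot into the path of its lane.
Each insertion keeps the edge $P_iF_i^+$, and with it the lower bounds on the lags.

Delete the edges of the resulting subtree and all its vertices except the $B$-robots.
The deleted vertices have no other children.
What remains is a feasible forest in stage $i+1$.
\end{proof}

\subsection{Correctness}

Suppose $\OPT\le L$, and take the state given by Lemma~\ref{lem:normal}.
For each variable, make true the literal whose lane has lag $4$.
We process the clauses in increasing order.
Before clause $j$ is processed, we have a feasible forest on the $B$-robots and $C$-robots of the clauses $j,\dots,\mu$.

By~\eqref{eq:BC}, the robot $C_{j,r}=(-p,-q)$ must descend from a $B$-robot of clause $j$, and even a direct edge arrives no earlier than $L-2$.
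Passing through another frozen robot $(-p',-q')$ adds at least
\[
2\max\{p'-p,0\}+2\max\{q'-q,0\}
\]
to the route.
If $p'>p$, this is at least $8$.
If $p'<p$, the other robot is $C_{j,r'}$ with $r'<r$, so $q'-q\ge p-p'\ge4$, and again the route grows by at least $8$.
Hence $C_{j,r}$ is a child of a $B$-robot of clause $j$.
It is a leaf, since all other frozen robots are at distance at least $4$.

The $b_j$ active robots of clause $j$ are thus matched to its $b_j$ frozen robots.
By~\eqref{eq:BC}, the parent of $C_{j,1}$ has lag $4$, so the clause is satisfied.
Delete these $b_j$ components and continue.

We conclude that the formula is satisfiable exactly when $\OPT\le L$.
As $\OPT$ is an integer, this proves Theorem~\ref{thm:l1}.

\paragraph{Additional consequences.}

Take $\varepsilon=1/(3L)=\Theta(1/N)$ in the proof of Corollary~\ref{cor:main}(iii).
Under ETH, planar FTP with $L_1$ or $L_\infty$ distances then has no approximation scheme with running time $2^{o(1/\varepsilon)}$ times a polynomial in the input length.

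The $L_1$ instance also lies in a full square grid graph with $V=(2L+1)^2$ vertices, whose shortest-path metric is $L_1$.
Under ETH, FTP on unweighted square grids therefore cannot be solved in time $2^{o(n+\sqrt V)}$.

\section{Conclusion}

The hardness of FTP in normed spaces does not depend on the shape of the unit ball.
The problem is easy on one line and strongly \NP-hard on two, for every norm, and under ETH its exponential dependence on the number of robots is unavoidable.
We make no claim of membership in \NP{} for general norms, since that would require exact comparison of sums of distances.

We have not determined the optimal dependence on $\varepsilon$ for approximation schemes.
For planar $L_p$ distances, the exponent of the running time lies between $\varepsilon^{-1/2}$ and $\varepsilon^{-2}\log(1/\varepsilon)$ under ETH, and the lower bound improves to $\varepsilon^{-1}$ for $p\in\{1,\infty\}$.
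Closing these gaps, and deciding whether the answer depends on the norm, are open problems.

\end{document}
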